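\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theo}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tc}{{\sf TC}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title[Mixed configuration spaces of surfaces]
{Topological complexity of mixed configuration spaces of closed orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
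Consider $n$ robots moving without collisions on a closed orientable surface. Suppose that they come in several types, and that robots of the same type are interchangeable. Cohen and Farber computed the topological complexity of this problem when all the types are different.

We compute it for every distribution of types, with $n\ge4$ in the case of the sphere. We also compute all the sequential complexities $\tc_r$, apart from $\tc_3$ of three spaces. In positive genus the types make no difference. On the sphere four values occur, according to congruences satisfied by the numbers of robots of each type.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A motion planner for a system with configuration space $X$ assigns to a list of $r$ states a motion which visits them in order. Usually no such assignment is continuous. The following homotopy invariant, due to Farber \cite{Fa} for $r=2$ and to Rudyak \cite{Ru} in general, counts the continuous rules that are needed.

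\begin{defn}
For $r\ge2$, the \emph{$r$th topological complexity} $\tc_r(X)$ is the least number of open sets covering $X^r$ over each of which the fibration associated with the diagonal $X\to X^r$ has a section. One writes $\tc=\tc_2$. We use this unreduced normalization throughout.
\end{defn}

Let $\Sigma_g$ be the closed orientable surface of genus $g$, and let $F(\Sigma_g,n)$ be the space of $n$ distinct ordered points on it. For a partition $\lambda=(n_1,\dots,n_\ell)$ of $n$, the \emph{mixed configuration space}
\[
F(\Sigma_g,\lambda)=F(\Sigma_g,n)/\Sym_\lambda,\qquad \Sym_\lambda=\Sym_{n_1}\times\dots\times\Sym_{n_\ell},
\]
parametrizes configurations having $n_i$ indistinguishable points of color $i$.

For $\lambda=(1,\dots,1)$, Cohen and Farber \cite{CF} computed $\tc$, and Gonz\'alez and Guti\'errez \cite{GG} computed every $\tc_r$. Grant and Recio-Mitter \cite{GR} studied mixed configuration spaces of the plane. For $\lambda=(n)$ and $g\ge1$, Bianchi and Recio-Mitter \cite{BR} proved that $2n+1\le\tc\le2n+3$. The last two papers rely on asphericity, which fails for the sphere.

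Call $\lambda$ \emph{polar} if there is an integer $q\ge3$ such that one or two of the $n_i$ are congruent to $1$ modulo $q$, and all the others are divisible by $q$. This means that some configuration on the sphere has a rotational symmetry of order at least $3$ whose two poles can be told apart by what occupies them.

\begin{theo}
Let $\lambda=(n_1,\dots,n_\ell)$ be a partition of $n$, where $n\ge4$ if $g=0$, and let $r\ge2$. Let $\kappa$ be the number of parts congruent to $2$ modulo $4$. Then
\[
\tc_r(F(\Sigma_g,\lambda))=\begin{cases}
rn-2&\text{if $g=0$, some $n_i$ is odd, and $\lambda$ is not polar,}\\
rn-1&\text{if $g=0$, some $n_i$ is odd, and $\lambda$ is polar,}\\
rn&\text{if $g=0$, all $n_i$ are even, and $\kappa\ge4$ or $(\ell,r)=(1,2)$,}\\
rn+1&\text{if $g=0$, in all other cases,}\\
r(n+1)-1&\text{if $g=1$,}\\
r(n+1)+1&\text{if $g\ge2$,}
\end{cases}
\]
except possibly when $g=0$, $r=3$, and $\lambda$ is $(2,1,1)$, $(2,2,1)$ or $(3,2)$. In those three cases the value is $3n-2$ or $3n-1$.
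\end{theo}

The tools are collected in \S\ref{sec:prelim}. The sphere takes most of the work, with the upper bounds in \S\ref{sec:upper} and the lower bounds in \S\ref{sec:lower}. The torus is treated in \S\ref{sec:torus}, and higher genus in \S\ref{sec:higher}.

For $r=2$ there are no exceptions, and $\lambda=(1,\dots,1)$ returns the values $2n-2$, $2n+1$, $2n+3$ of \cite{CF}. The spaces with $g=0$ and $n\le3$, which we leave aside, are homotopy equivalent to $S^2$, to $\R P^2$, or to quotients of $S^3$.

It is remarked in \cite{BR} that the ordered and unordered complexities of a surface might always agree. The theorem confirms this for $\Sigma_g$ with $g\ge1$. On the sphere they differ for every $n\ge4$, and the complexity is not even monotone under merging colors. For instance, with eight robots the partitions $(5,3)$, $(7,1)$, $(2,2,2,2)$, $(4,4)$, $(8)$ give $\tc=14,15,16,17,16$ respectively.

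Several of our methods have antecedents. Upper bounds from group actions go back to Grant \cite{Gr} and Colman--Grant \cite{CG}. Working one prime at a time through Young subgroups is also the strategy of Callegaro and Salvetti \cite{CS} for the Schwarz genus of the braid covering. The auxiliary fibration $P'$ of \S\ref{sec:upper} plays the role of the invariant $\tc^{\mathcal D}$ studied in \cite{FGLO}. The test spaces of \S\ref{sec:lower} are an equivariant substitute for the disjoint subgroups of Grant, Lupton and Oprea \cite{GLO}, and in particular for the use of the commutator subgroup in \cite{BR}.

\section{Preliminaries}\label{sec:prelim}

Call a map $Y\to X^r$ \emph{good} if its $r$ components are homotopic. Thus $\tc_r(X)$ is the least number of good open subsets covering $X^r$. For a connected CW complex,
\begin{equation}\label{eq:dim}
\tc_r(X)\le r\dim X+1.
\end{equation}

We use the stable cohomotopy Euler class; see \cite{CJ} and \cite[\S3]{KW}. Let $P\to B$ be a fibration with nonempty fibers. Let $E\to B$ be its fiberwise unreduced suspension, based at the south poles, and let $\gamma$ be the section given by the north poles. The fiberwise smash power $E^{\wedge k}$ has $(k-1)$-connected fibers. Stable homotopy classes of its sections form the degree zero part of a cohomology theory on spaces over $B$, and $\gamma^k$ is a class in this theory. The Hurewicz image of $\gamma$ is a class $v\in H^1(B;\cI)$, where $\cI$ is the local system formed by the free abelian groups $\widetilde H_0$ of the fibers of $P$. For the path fibration over $X^2$, this is the class of Costa and Farber \cite{CoF}.

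We say that a class \emph{vanishes at} a prime $p$ if an integer prime to $p$ annihilates it. A class which vanishes at every prime is zero.

\begin{lemma}\label{lem:euler}
Let $B$ be a finite complex.
\begin{enumerate}
\item If $\dim B\le2k-3$ and $\gamma^k=0$, then $B$ is covered by $k$ open sets over which $P$ has sections.
\item If $\dim B\le k$, then $\gamma^k$ vanishes at $p$ if and only if $v^k$ does.
\item If $\gamma^k$ vanishes at $p$ on a covering space of $B$ of degree prime to $p$, then it vanishes at $p$ on $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite{Sc}, the conclusion of (1) holds if the $k$-fold fiberwise join of $P$ has a section. This join has $(k-2)$-connected fibers and Euler class $\gamma^k$. By \cite[\S3]{KW}, a fibration with $i$-connected fibers and zero Euler class has a section if its base has dimension at most $2i+1$. Part (2) is the Hurewicz theorem together with obstruction theory. In (3), pullback followed by transfer is multiplication by an element of the stable cohomotopy ring $\pi^0(B)$. This element is the degree plus a nilpotent, so it is a unit after localization at $p$.
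\end{proof}

Unless stated otherwise, $P$ is the fibration associated with the diagonal of $B=X^r$.

\begin{lemma}\label{lem:orbits}
Let $\Gamma$ be a compact Lie group, let $X$ be a finite $\Gamma$-complex with finite isotropy groups, and suppose that $\dim X^r/\Gamma\le d$. If every nonempty fixed set $X^H$ is connected, then $\tc_r(X)\le d+1$. If this holds for all $p$-groups $H$, then $\gamma^{d+1}$ vanishes at $p$.
\end{lemma}
\begin{proof}
Using the equivariant skeleta, cover $X^r$ by $d+1$ invariant open sets, each of which deforms equivariantly into finitely many orbits. If $x_1,\dots,x_r$ lie in one component of $X^H$, then the orbit map $\Gamma/H\to X^r$ through $(x_1,\dots,x_r)$ is good. This proves the first assertion. For the second, take $H$ to be a Sylow subgroup of the isotropy group. By Lemma \ref{lem:euler}(3), $\gamma$ vanishes at $p$ on every orbit, and hence on each of the $d+1$ open sets. Now multiply the resulting relative classes.
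\end{proof}

Our small equivariant models come from the Andreotti--Frankel argument \cite{AF}, applied to an invariant Morse function as in \cite{Wa}. It gives the following standard fact.

\begin{lemma}\label{lem:spine}
A smooth complex affine variety $M$ with an algebraic action of a finite group is equivariantly homotopy equivalent to a finite simplicial complex $K$ such that $\dim K^H\le\dim_\C M^H$ for every subgroup $H$.
\end{lemma}

Finally, let a finite group $H$ act faithfully on a connected oriented surface, preserving orientation. Call a point \emph{exceptional} if its stabilizer is nontrivial. Away from these points, an invariant colored configuration is the same as a colored configuration on a connected quotient surface. Therefore:
\begin{equation}\label{eq:fixed}
\parbox{0.85\textwidth}{\emph{Two $H$-fixed points of a mixed configuration space lie in the same component of the fixed set if they agree, in occupancy and color, at every exceptional point.}}
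\end{equation}

\section{Genus zero: upper bounds}\label{sec:upper}

In this section and the next, $X=F(S^2,\lambda)$ and $n\ge4$.

\begin{theorem}\label{thm:upper}
One has $\tc_r(X)\le rn+1$. Moreover:
\begin{enumerate}
\item If some $n_i$ is odd, then $\tc_r(X)\le rn-1$.
\item If in addition $\lambda$ is not polar, then $\tc_r(X)\le rn-2$, except possibly when $r=3$ and $\lambda$ is $(2,1,1)$, $(2,2,1)$ or $(3,2)$.
\item If all $n_i$ are even, and $\kappa\ge4$ or $(\ell,r)=(1,2)$, then $\tc_r(X)\le rn$.
\end{enumerate}
\end{theorem}

The space $F(S^2,n)$ is an $\Sym_n$-equivariant principal $\PSL(2,\C)$-bundle over the affine variety $M_{0,n}$, of dimension $n-3$. Reduce the structure group to $\SO(3)$, pull back to the complex of Lemma \ref{lem:spine}, and divide by $\Sym_\lambda$. The result is a finite $\SO(3)$-complex of dimension at most $n$, with finite isotropy groups, which is equivariantly homotopy equivalent to $X$. We substitute it for $X$ in this section.

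The first assertion of the theorem now follows from \eqref{eq:dim}. Since $rn\ge8$, Lemma \ref{lem:euler}(1) applies to every $k\ge rn-2$, so the other assertions may be checked one prime at a time. By Lemma \ref{lem:euler}(3) and naturality, to show that $\gamma^k$ vanishes at $p$ we may replace $\lambda$ by a refinement whose Young subgroup has index prime to $p$.

The main case is therefore $n_\ell=1$, which we assume until the end of Lemma \ref{lem:key}. Rotating the last point to $\infty$ gives
\[
X\simeq\SO(3)\times_S U,\qquad U=F(\C,(n_1,\dots,n_{\ell-1})),
\]
where $S$ is the circle of rotations of $\C$. For $1\ne H\subset S$, the residues of the $n_i$ modulo $|H|$ determine what an $H$-fixed configuration has at the origin. So $U^H$ is connected or empty, by \eqref{eq:fixed}. Such a configuration has at most $(n-1)/2$ free orbits. Applying Lemma \ref{lem:spine} to $M_{0,n}$ again, we may thus take $U$ to be a finite $S$-complex with
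\[
\dim U\le n-2,\qquad \dim(\text{nonfree part of }U)\le n-2-c,\qquad c=\lfloor n/2\rfloor-1\ge1.
\]
It is a finite quotient of a circle bundle over a simplicial complex, and the orbit spaces below are polyhedra.

Let $T$ be the group of unit complex numbers in the unit quaternions $S^3$. It acts on $U$ through the double cover $T\to S$. Put $Q=(S^3)^{r-1}$, $T'=T^{r-1}$ and $G=S\times T'$, with coordinates indexed by $2\le j\le r$. Let $G$ act on $Q\times U^r$ by
\[
(s,t)\cdot(a_j;u_1,u_j)=(sa_js^{-1}t_j^{-1};\,su_1,\,st_ju_j).
\]
Let $P\to Q\times U^r$ be the mapping path fibration of the $G$-map
\[
T'\times U\to Q\times U^r,\qquad (t,u)\mapsto(t_j^{-1};u,t_ju),
\]
and let $P'\to U^r$ be that of its composite with the projection to $U^r$. For a free $S$-space $\Lambda$, these induce two fibrations over
\[
B(\Lambda)=(\Lambda\times Q\times U^r)/G=\Lambda\times_S(U\times X^{r-1}),
\]
with Euler classes $\gamma$ and $\gamma'$. For $\Lambda=\SO(3)$ we have $B(\Lambda)=X^r$, and the first fibration is the one associated with the diagonal. Let $e$ be the stable Euler class of the complex line bundle on $B(\Lambda)$ defined by the standard character of $S$.

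Since $Q$ is $2$-connected, the map $P\to P'$ is $2$-connected on fibers. So $E^{\wedge k}\to E'^{\wedge k}$ is $(k+2)$-connected on fibers. For a complex $Y$ over $B(\Lambda)$ and $i\ge0$, obstruction theory gives
\begin{equation}\label{eq:compare}
e^i\gamma'^k=0\text{ on }Y\quad\text{and}\quad\dim Y\le k+2i+1\quad\Longrightarrow\quad e^i\gamma^k=0\text{ on }Y.
\end{equation}
We also need an $S$-map from $\SO(3)$ to the unit sphere of $\C^2$. Regard the quaternions as a right complex vector space, square both coordinates, and normalize. This gives an $S$-map
\begin{equation}\label{eq:square}
\SO(3)\to S^3\quad\text{of degree }2.
\end{equation}

\begin{lemma}\label{lem:key}
Let $k=rn-2$.
\begin{enumerate}
\item $\gamma'^k=0$ on $B(\SO(3))$.
\item If $\nu\in\{1,2\}$, $\nu+r$ is odd, and $rc\ge2\nu$, then $e^{\nu-1}\gamma'^k=0$ on $B(S^{2\nu+1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
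Assume at first only that $rc\ge2\nu$, which is automatic for $\nu=1$. Put $k'=k+2\nu-2$ and $w=\nu+r-1$. The manifold $Z=(S^{2\nu+1}\times Q)/S$ is a principal $T'$-bundle over a closed $2w$-manifold $\bar Z$. The latter is an $(S^2)^{r-1}$-bundle over $\C P^\nu$, and has a cell structure with even cells only. So the complement of an open disk in $\bar Z$ has homotopy dimension at most $2w-2$.

The class $e^{\nu-1}\gamma'^k$ is induced by the $G$-equivariant section $\sigma=\gamma'^k\wedge0$ of $E'^{\wedge k}\wedge(\C^{\nu-1})^+$ over $U^r$. We pull $\sigma$ back to $Z\times U^r$, where $G$ acts on $Z$ through $T'$, and deform it there. The isotropy groups are finite subgroups $H\subset S$. Since $U^H$ is connected, the $H$-fixed part of each relevant fiber of $P'$ is nonempty. Hence the fibers in which $\sigma$ takes values are $(k'-1)$-connected, and their $H$-fixed parts are $(k-1)$-connected. There is therefore no obstruction to deforming $\sigma$ to the base point over free equivariant cells of dimension less than $k'$, or over nonfree ones of dimension less than $k$.

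We have $\dim U^r/S\le r(n-2)-1$. The nonfree part of $Z\times U^r$ has orbit space of dimension at most
\[
2w+r(n-2)-1-rc=k-1+2\nu-rc\le k-1.
\]
Let $V\subset U^r$ be the complement of the preimage of the $(r(n-2)-3)$-skeleton of $U^r/S$. Then $S$ acts freely on $V$, and $V/S$ has the homotopy type of a graph. Consequently $V\cong S\times V/S$. Let $D\subset Z$ be a small $2w$-disk transverse to the $T'$-orbits. Because
\[
(2w-2)+r(n-2)-1=2w+r(n-2)-3=k'-1,
\]
we can deform $\sigma$ to the base point first away from $T'\cdot(\operatorname{int}D\times U^r)$, and then over $T'\cdot(D\times(U^r\smallsetminus V))$. What remains is determined by an $S$-equivariant section $\beta$, which we may take to have compact support in $\operatorname{int}D\times V$.

Write quaternions as $z+z'\mathbf j$ with $z,z'\in\C$. Let $\Omega\subset Q$ be the set where $z$ is real and positive in every coordinate. This is a slice for $T'$, and $\Omega\cong\C^{r-1}$ with $S$ acting by scalars. Choose $D$ inside $(S^{2\nu+1}\times\Omega)/S$, centered on an orbit in $S^{2\nu+1}\times0$. Let
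\[
\theta\colon S^{2\nu+1}_+\wedge\Omega^+\to D/\partial D=S^{2w}
\]
be the resulting $S$-invariant collapse map. The section induced by $\sigma$ on $B(S^{2\nu+1})$ has compact support in the open subset
\[
(S^{2\nu+1}\times\Omega\times V)/S\cong S^{2\nu+1}\times\Omega\times V/S,
\]
where it equals $\beta\circ(\theta\times\mathrm{id})$. Its stable class is thus zero if $\theta$ is stably trivial.

The stable class of $\theta$ lies in $\pi_1^s=\Z_2$. It is represented by a great circle in $S^{2\nu+1}\times0$ with an $S$-invariant framing of its normal space $\C^\nu\oplus\C^{r-1}$. This framing differs from the constant, null-bordant one by $\nu+r-1$ full twists. That proves (2).

For (1), take $\nu=1$ and pull back along \eqref{eq:square}. This composes $\theta$ with a map which, by Hopf's theorem, factors up to homotopy through a degree two self-map of $S^3$. The composite is stably trivial since $2\pi_1^s=0$.
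\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Suppose that $p$ does not divide some $n_i$. Split that part into $n_i-1$ and $1$. By Lemma \ref{lem:key}(1), $\gamma'^{rn-1}=0$ for the refined partition. By \eqref{eq:compare}, $\gamma^{rn-1}$ vanishes at $p$.

Next let $H$ be cyclic of order $q\ge3$. The residues of the $n_i$ modulo $q$ determine what an $H$-fixed configuration has at the two poles, up to their interchange. By \eqref{eq:fixed}, $X^H$ is connected or empty unless $\lambda$ is polar for this $q$. So if $p$ is odd, and either $\lambda$ is not polar or $p$ divides every $n_i$, Lemma \ref{lem:orbits} shows that $\gamma^{rn-2}$ vanishes at $p$.

These two observations prove (1). They also reduce (2) and (3) to the prime $2$.

\smallskip
\emph{Proof of \textup{(2)}.} Put $k=rn-2$. If three or more parts are odd, no half-turn fixes a configuration, and Lemma \ref{lem:orbits} applies. Suppose then that one or two parts are odd. The excluded cases are exactly those with $r=3$ and $n\le5$, so $rc\ge4$ if $r$ is odd.

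Split a single point off an odd part, and use the notation above. At most one part of the partition defining $U$ is odd. Since $\lambda$ is not polar for $q=4$, one of these parts, say $m$, is congruent to $2$ or $3$ modulo $4$. The argument of the discriminant of those $m$ points is an $S$-map $U\to S^1$ of weight $m(m-1)\equiv2\pmod4$. Extracting a root of odd order, we obtain a covering of $U$ of odd degree with an $S$-map to $S^1$ of weight $2$. This covering has the form $S\times_{\Z_2}K$ with $\dim K\le n-3$. The corresponding covering of $B(\Lambda)$ is $\Lambda\times_{\Z_2}(K\times X^{r-1})$. Using the antipodal action, set
\[
C_i=S^i\times_{\Z_2}(K\times X^{r-1}),\qquad \dim C_i\le k-1+i.
\]

We claim that $\gamma^k=0$ on $C_2$. For $r$ even, $\gamma'^k=0$ on $C_3\supset C_2$ by Lemma \ref{lem:key}(2), and \eqref{eq:compare} gives the claim. For $r$ odd, the same two results give $e\gamma'^k=0$ on $C_5$, and then $e\gamma^k=0$ on $C_4$. Now $C_2\subset C_4$ is the transverse zero set of a section of the line bundle defining $e$. So $e\gamma^k$ is the image of the class on $(C_4,C_4\smallsetminus C_2)$ which corresponds to $\gamma^k|_{C_2}$ under the Thom isomorphism. The map from relative to absolute classes is injective here, because $C_4\smallsetminus C_2\simeq C_1$ has dimension at most $k$ and the coefficient fibers are $(k+1)$-connected. The claim follows.

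Evaluation on a unit vector perpendicular to the axis of $S$ is a $\Z_2$-map $\SO(3)\to S^2$. Pulling back along it shows that $\gamma^k=0$ on $\SO(3)\times_{\Z_2}(K\times X^{r-1})$. This is a covering of $X^r$ of odd degree, so (2) is proved.

\smallskip
For (3), put $B=X^r$ and $d=rn-3$, so that $\dim B/\SO(3)\le d$. The fibration $P$ is equivariant, so $v$ is defined in the Borel cohomology $H^*_{\SO(3)}(B)$. By Lemma \ref{lem:euler}(2), we must show that the image of $v^{d+3}$ in ordinary cohomology vanishes at $2$. Write $\mathcal M=\cI^{\otimes(d+3)}$.

\smallskip
\emph{Proof of \textup{(3)} for $\kappa\ge4$.} The number $\binom{n_i}2$ is odd when $n_i\equiv2\pmod 4$, so we may assume that four parts equal $2$. A nontrivial rotation preserving four disjoint pairs of points is a half-turn, and a Klein four-group preserves only three pairs. Thus every isotropy group has order at most $2$.

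On each component of the nonfree part $B_s\subset B$, the isotropy group interchanges the two points of some fixed color in the first configuration. The double cover ordering these points is a free $\SO(3)$-space. By transfer, $2$ annihilates $H^{d+3}_{\SO(3)}(B_s;\mathcal M)$. The equivariant cohomology of $(B,B_s)$ vanishes above degree $d$, so $2v^{d+3}=0$ equivariantly. Hence $v^{d+3}$ is the Bockstein of a class $u\in H^{d+2}_{\SO(3)}(B;\mathcal M/2)$.

Consider multiplication by $w_2\in H^2(B\SO(3);\Z_2)$, from degree $i$ to degree $i+2$, with coefficients $\mathcal M/2$. The class $w_2$ restricts to the generator of $H^2(\Z_2;\Z_2)$. So on a single orbit this map is surjective for $i\ge0$ and injective for $i>0$. By induction over the skeleta and the five lemma, on $B$ it is surjective for $i\ge d$ and injective for $i>d$. Thus $u$ is a multiple of $w_2$, and its image in ordinary cohomology is zero.

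\smallskip
\emph{Proof of \textup{(3)} for $\lambda=(n)$ and $r=2$.} Let $\widetilde X\to X$ be the double cover defined by the sign of a permutation, and put $\widetilde B=(\widetilde X\times\widetilde X)/\Z_2$. The action of $\SO(3)$ lifts to both covers. Suppose that a $2$-group $H$ fixes a point of $\widetilde B$ over $(x_1,x_2)$. Then each element of $H$ permutes $x_1$ and $x_2$ with the same sign. As $n$ is even, the sign of a half-turn determines whether both of its poles are occupied or neither is. Every exceptional point of $H$ is a pole of a half-turn. By \eqref{eq:fixed}, $x_1$ and $x_2$ lie in one component of $X^H$.

A point of $\widetilde X$ determines a binary form $f$ of degree $n$ with simple roots and a square root $\rho$ of its discriminant, up to $(f,\rho)\sim(tf,t^{n-1}\rho)$. The two leading coefficients $f_0,f_1$ do not both vanish. Normalizing $(f_0^{n-1},f_1^{n-1})/\rho$ gives a map $\mu\colon\widetilde X\to S^3$ which is odd under the deck transformation. The quaternionic quotient $\mu(\tilde x_1)\mu(\tilde x_2)^{-1}$ then defines a section of the sphere bundle
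\[
B'=(\widetilde B\times S^3)/\Z_2\to B.
\]
On a free orbit this section is a map $\SO(3)\to S^3$. It has degree zero, since all orbit maps into the connected space $\widetilde X$ are homotopic. So it is null-homotopic.

Let $\SO(3)$ act trivially on the factor $S^3$. Let $B_0\subset B$ be the equivariant $(d-1)$-skeleton, with preimage $B_0'\subset B'$. On each orbit of $B'$ the equivariant class $v$ vanishes at $2$, because a Sylow $2$-subgroup of the isotropy group fixes a point in the fiber of $P$. As in Lemma \ref{lem:orbits}, $v^{d+3}$ vanishes at $2$ on $B_0'$.

The nonfree part of $B$ has orbit space of dimension at most $2(n-3)+1<d$, so the $d$-cells of $B$ are free. After localization at $2$, the class $v^{d+3}$ on $B'$ therefore comes from
\[
H^{d+3}_{\SO(3)}(B',B_0';\mathcal M)=\bigoplus_{d\text{-cells}}H^3(S^3;\mathcal M).
\]
Our section is null-homotopic on free orbits, so it pulls this group back to zero in $H^{d+3}(B,B_0;\mathcal M)$.
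\end{proof}

\section{Genus zero: lower bounds}\label{sec:lower}

We return to the actual configuration space $X=F(S^2,\lambda)$, with $n\ge4$.

\begin{theorem}\label{thm:lower}
One has $\tc_r(X)\ge rn-2$. Moreover:
\begin{enumerate}
\item If all $n_i$ are even, then $\tc_r(X)\ge rn$.
\item If in addition $\kappa\le3$ and $(\ell,r)\ne(1,2)$, then $\tc_r(X)\ge rn+1$.
\item If $\lambda$ is polar, then $\tc_r(X)\ge rn-1$.
\end{enumerate}
\end{theorem}

The proof uses symmetric cycles built from Dehn twists, in the manner of the Pochhammer contour. Call $x\in X$ \emph{standard} with respect to an axis if one or both poles are occupied and the other $m$ points lie on the equator. These points cut the equator into $m$ \emph{gaps}. An \emph{arc} is a closed subarc of the equator whose ends are distinct points of $x$, and which misses at least two points of $x$. Two arcs are \emph{compatible} if they are nested or disjoint. Let $L$ be the flag complex of pairwise compatible sets of arcs. When both poles are occupied, it is the dual of the cyclohedron.

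A compatible set with positive weights defines a function on the gaps, the weighted sum of the indicator functions. The arcs are recovered as the components of its superlevel sets. The functions that arise are the nonnegative ones with at least one zero if $m=n-2$, and with at least two zeros if $m=n-1$. Thus $L$ subdivides the $(n-4)$-skeleton of an $(m-1)$-simplex. Its reduced homology is concentrated in degree $n-4$, where it is free of rank
\[
b=1\quad\text{if }m=n-2,\qquad b=n-2\quad\text{if }m=n-1.
\]

With one coordinate $s_J$ for each arc $J$, set
\begin{align*}
\cS&=\{(s_J),\ s_J\in\R/\Z\ :\ \text{the arcs with $s_J\ne0$ are pairwise compatible}\},\\
W&=\{(s_J),\ s_J\in[0,1]\ :\ \text{the arcs with $0<s_J<1$ are pairwise compatible}\}.
\end{align*}
The first is the Salvetti complex of the right-angled Artin group of $L$. The second is a connected cube complex of dimension $n-3$ whose vertex links are copies of $L$. Under $W\to\cS$ these links embed as full subcomplexes, so this map is a local isometry of nonpositively curved complexes. Hence $W$ is aspherical and $\pi_1W\to\pi_1\cS$ is injective \cite[II.4, II.5]{BH}.

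Choose thin disk neighborhoods $D_J\subset\operatorname{int}D_J^+$ of the arcs. Arrange that $D_J^+\subset D_{J'}$ when $J\subsetneq J'$, and that disjoint arcs have disjoint neighborhoods. Let $\varphi_J^t$ be an isotopy supported in $D_J^+$ which turns $D_J$ through the angle $2\pi t$. Make these choices equivariantly for the rotations preserving $x$ and its axis. For $s\in\cS$, apply to $x$ the maps $\varphi_J^{s_J}$ with $s_J\neq0$, smaller arcs first. No point is in $D_J^+\smallsetminus D_J$ when $\varphi_J^{s_J}$ is applied, so the result depends only on $s_J$ modulo $1$. We obtain an equivariant map $\Phi\colon\cS\to X$, which lifts to $F(S^2,n)$.

The loop of $\cS$ labeled $J$ gives the Dehn twist about $\partial D_J$. These curves are essential and pairwise nonisotopic, and two of them can be made disjoint exactly when the arcs are compatible. Indeed, for incompatible arcs one can forget all but four points so that they become distinct essential curves on a four-holed sphere. Koberda \cite[Thm.~1.1]{Ko} proved that sufficiently high powers of finitely many distinct Dehn twists generate the right-angled Artin group of their disjointness graph. Hence, for every sufficiently large integer $R_0$, the map $W\to X$, $s\mapsto\Phi(R_0s)$, is injective on fundamental groups.

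Now let $x_1,\dots,x_r$ be standard configurations with the same $m$, and with maps $\Phi_1,\dots,\Phi_r$. Let $H\subset\SO(3)^r$ be a finite group whose $j$th projection preserves $x_j$ and its axis. Let $\widetilde H\subset(S^3)^r$ be its preimage, and put
\[
N=(S^3)^r/\widetilde H,\qquad Y=(S^3)^r\times_{\widetilde H}W^r,\qquad A=\pi_1Y=(\pi_1W)^r\rtimes\widetilde H.
\]
Write $\varepsilon=(-1,\dots,-1)$ and $\bar A=A/\langle\varepsilon\rangle$. Fix $R_0$ as above, and define $f=(f_1,\dots,f_r)\colon Y\to X^r$ by
\[
f_j[a,s]=a_j\Phi_j(R_js_j),
\]
where $R_j=R_0$ for $j\ne2$, and $R_2=R$ is a much larger integer.

\begin{lemma}\label{lem:cover}
Suppose that $\tc_r(X)\le k$. For large $R$ there is an open cover $Y_1,\dots,Y_k$ of $Y$, with $f$ good on each $Y_i$, which has the following property. For every component $C$ of any $Y_i$, the image of $\pi_1C$ in $A$ is finite. If an element of this image projects to $(h_1,\dots,h_r)\in\widetilde H$ with some $h_j=\pm1$, then it is trivial in $\bar A$.
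\end{lemma}
\begin{proof}
The images of $f$, for all $R$, lie in one compact set. Cover that set by $k$ open sets whose closures are compact and lie in good open sets, and let the $Y_i$ be their preimages.

For a path $\alpha$ in $F(S^2,n)$, let $\delta(\alpha)$ be the vector listing the changes along $\alpha$ in the arguments of all cross-ratios. The norm $|\delta(\alpha)|$ makes sense for paths in $X$. It is subadditive, invariant under homotopy relative to the ends, and unchanged when $\alpha$ is multiplied by a path in $\SO(3)$. By compactness it is bounded on the tracks of the homotopies between the first two components over our $k$ sets. Thus, for paths $\alpha$ in $Y_i$,
\[
|\delta(f_2\alpha)|\le|\delta(f_1\alpha)|+O(1).
\]
Here and below the constants are independent of $\alpha$ and $R$.

For one of the maps $\Phi$, let $\delta_J$ be the value of $\delta$ on the loop labeled $J$, and put $l(s)=\sum s_J\delta_J$. The arguments of the cross-ratios define a map from the compact space $\cS$ to a torus, and this map is homotopic to the linear one given by $l$. So for paths $\alpha$ in $W$,
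\[
\delta(\Phi(R\alpha))=R\,\bigl(l(\alpha(1))-l(\alpha(0))\bigr)+O(1).
\]
Since $R_0$ is fixed, $|\delta(f_1\alpha)|$ is bounded for all paths $\alpha$ in $Y$. Hence $|\delta(f_2\alpha)|$ is bounded for paths in $Y_i$.

The map $l$ is injective on each cube of $W$. Indeed, given $J$ in a compatible set, there are four points of the configuration which $\partial D_J$ separates into two pairs while no other curve of the set does. Now take a component of the preimage of $Y_i$ in $(S^3)^r\times W^r$. Its projection to the second copy of $W$ is connected, and meets each cube in a set of diameter $O(1/R)$. For large $R$ it therefore lies in a contractible subset.

Let $\alpha$ be a loop in $C$. The loops $f_j\alpha$ are freely homotopic. If $\alpha$ has trivial image in $\widetilde H$, then by the last paragraph its second coordinate in $(\pi_1W)^r$ is trivial. So all the $f_j\alpha$ are null-homotopic, and the other coordinates are trivial by the choice of $R_0$. Thus the image of $\pi_1C$ in $A$ embeds in $\widetilde H$.

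If some $h_j=\pm1$, then all the $f_j\alpha$ are pure braids, and so every $h_j$ is $\pm1$. Having finite order, the class of $\alpha$ lies in $\{\pm1\}^r\subset A$. The element $-1$ gives an essential loop in $X$, since $F(S^2,3)\simeq\SO(3)$. So all the signs agree.
\end{proof}

Next we integrate along the fibers of $Y\to N$. The local homology of $W$ at the origin is concentrated in degree $n-3$, where it is $M_0=\widetilde H_{n-4}(L)$. The identity of $M_0$ therefore defines an equivariant class in $H^{n-3}(W,W\smallsetminus0;M_0)$. As $W$ is aspherical, the product of these classes for the $r$ factors gives
\[
\tau\in H^{r(n-3)}(\bar A;M),\qquad M=M_0^{\otimes r}.
\]
The map $H_{n-3}(W)\to M_0$ has an equivariant section, which sends a simplex $\sigma$ of $L$ to the chain $[0,1]^\sigma\times\prod_{J\notin\sigma}([0]-[1])$. Let $\Bbbk$ be a commutative ring. Evaluating on the resulting cycles and taking the trace gives an invariant map $H^{r(n-3)}(W^r;M\otimes\Bbbk)\to\Bbbk$. Together with the edge homomorphism of the Serre spectral sequence, this defines
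\begin{equation}\label{eq:int}
\int\colon H^{i+r(n-3)}(Y;M\otimes\Bbbk)\to H^i(N;\Bbbk),\qquad\text{with}\quad\int\tau u=\pm b^ru
\end{equation}
for $u\in H^i(N;\Bbbk)$.

\begin{lemma}\label{lem:free}
Suppose that $b=1$, and that no nontrivial element of $H$ induces permutations of $x_1,\dots,x_r$ which are all conjugate in $\Sym_\lambda$. If $u\in H^i(\widetilde H/\langle\varepsilon\rangle;\Bbbk)$ is nonzero on $N$, then $\tc_r(X)>r(n-3)+i$.
\end{lemma}
\begin{proof}
Let $k=\tc_r(X)$. Freely homotopic loops in $X$ induce conjugate permutations. By Lemma \ref{lem:cover}, the $\bar A$-covering of $Y$ is therefore trivial over each $Y_i$. So its classifying map factors through a complex of dimension $k-1$. But $\tau u$ comes from $\bar A$, and is nonzero on $Y$ by \eqref{eq:int}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Except in (3), both poles of each $x_j$ will be occupied. For $H=1$ we have $N=(\R P^3)^r$, with generators $t_j\in H^1(N;\Z_2)$. Lemma \ref{lem:free}, with $u=\prod_{j\ge2}(t_j+t_1)^3$, gives $\tc_r(X)\ge rn-2$.

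Suppose that all $n_i$ are even. A half-turn fixing a configuration then has either both poles empty, or both occupied by the same color $i$. Say that it has \emph{type} $0$ or $i$ accordingly. Half-turns of different types induce nonconjugate permutations.

\smallskip
\emph{Proof of \textup{(1)}.} Give the poles of every $x_j$ the color $1$. Let $x_1$ be invariant under the half-turn about its axis. Let the other $x_j$ be invariant under a half-turn of type $0$ interchanging their poles. Then $H=(\Z_2)^r$ satisfies the hypothesis of Lemma \ref{lem:free}, and $N=(S^3/\Z_4)^r$. With coefficients $\Z_4$, the cohomology of the $j$th factor has a basis $1,y_j,z_j,y_jz_j$, where $z_j$ is the Bockstein of $y_j$. As in the treatment of lens spaces in \cite{FG}, take
\[
u=(z_2-z_1)\prod_{j\ge2}(z_j-z_1)(y_j-y_1).
\]
This class comes from the quotient of $(\Z_4)^r$ by its diagonal, and has degree $3r-1$. On $N$ it equals $-2z_1\cdots z_r\prod_{j\ge2}(y_j-y_1)\ne0$.

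\smallskip
\emph{Proof of \textup{(2)}.} Let $H$ be a Klein four-group, embedded diagonally. Prescribe types, not all zero, for its three half-turns. Suppose that, for each color $i$, subtracting $2$ from $n_i$ for each occurrence of type $i$ leaves a nonnegative multiple of $4$. Then there is an $H$-fixed standard configuration with these types: place the free orbits on the great circle perpendicular to an occupied axis. Number the parts congruent to $2$ modulo $4$ first, and use the following triples, repeating one of them if $r$ is larger.
\[
\begin{array}{l|l}
\kappa=3&(1,2,3),\ (2,3,1)\\
\kappa=2&(1,2,0),\ (2,0,1)\\
\kappa=1,\ \ell\ge2&(1,0,0),\ (2,1,2)\\
\kappa=0,\ \ell\ge2&(0,1,1),\ (2,0,2)\\
\kappa=1,\ \ell=1,\ r\ge3&(1,0,0),\ (0,1,0),\ (0,0,1)\\
\kappa=0,\ \ell=1,\ r\ge3&(0,1,1),\ (1,0,1),\ (1,1,0)
\end{array}
\]
No half-turn has the same type for all the $x_j$. The coordinates $a_1$ and $a_ja_1^{-1}$ give compatible identifications
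\[
N=\SO(3)/H\times(\R P^3)^{r-1},\qquad \widetilde H/\langle\varepsilon\rangle=H\times(\Z_2)^{r-1}.
\]
The mod $2$ cohomology of the flag manifold $\SO(3)/H$ is generated by $H^1(H;\Z_2)$. So we may take $u$ to be a class of degree $3r$ which gives the top class of $N$. (For the related computation of $\tc(\SO(3)/H)$, see \cite{Mi} and its references.)

\smallskip
\emph{Proof of \textup{(3)}.} Let $\lambda$ be polar for $q\ge3$, with $n_1\equiv1\pmod q$. Let every $x_j$ be the same $\Z_q$-invariant standard configuration, with color $1$ at the pole $\infty$. The pole $0$ is empty or has another color. Take $H=(\Z_q)^r$, so that $\widetilde H=(\Z_{2q})^r\subset T^r$. Note that $b\equiv\pm1\pmod q$. Assume that $\tc_r(X)\le k=rn-2$, and take a cover as in Lemma \ref{lem:cover}. We need two further properties of it.

First, let $\alpha\in A$ lie in the image of some $\pi_1C$, and project to $(h_1,\dots,h_r)$. Then
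\begin{equation}\label{eq:anti}
h_1h_2=1\quad\Longrightarrow\quad\alpha=1\text{ in }\bar A.
\end{equation}
To see this, let $\cL\to X$ be the line bundle of binary forms of degree $n_1$ vanishing at the points of color $1$. Since $\pi_2X=0$, its Chern class lies in $H^2(\pi_1X;\Z)$. The maps $\Phi_j$ do not move the point $\infty$, so monic polynomials of degree $n_1-1$ trivialize $\cL$ over $W$. This trivialization shows that $f_j^*\cL$ is the flat bundle with character $h_j^{\pm(n_1-2)}$, the sign being independent of $j$. The homomorphisms from the finite group $\langle\alpha\rangle$ to $\pi_1X$ induced by $f_1$ and $f_2$ are conjugate. They therefore pull $c_1(\cL)$ back to the same element of $H^2(\langle\alpha\rangle;\Z)=\operatorname{Hom}(\langle\alpha\rangle,T)$. That is, $h_1^{n_1-2}=h_2^{n_1-2}$. If $h_1h_2=1$, then $h_1^2=1$, because $n_1-2$ is prime to $q$. Lemma \ref{lem:cover} now gives \eqref{eq:anti}.

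Second, let $\omega_j\in H^3(Y;\Q)$ correspond to the generator of the $j$th factor $S^3$. Then
\begin{equation}\label{eq:omega}
\omega_2-\omega_1\text{ vanishes on each }Y_i.
\end{equation}
Indeed, let $\xi\in H^3(X;\Q)$ be the sum, over all ordered triples of points, of the pullbacks of a generator of $H^3(F(S^2,3);\Q)$. Along $\Phi_j$, each triple either stays in $\C$ or keeps one point at $\infty$. So $\xi$ pulls back to zero on $W$. Hence $f_j^*\xi$ is a nonzero multiple of $\omega_j$, with a factor independent of $j$, and \eqref{eq:omega} follows because $f$ is good on $Y_i$.

Let $\widehat Y$ be the $\bar A$-covering of $Y$. Let $\cN$ be the nerve of its cover by the components of the preimages of the $Y_i$. This is an $\bar A$-complex of dimension at most $rn-3$. Its vertices are labeled by $1,\dots,k$, and a simplex has distinct labels, so every stabilizer lies in a vertex stabilizer. In particular the stabilizers are finite, and their elements satisfy \eqref{eq:anti}. Let $\bar A$ act on $S^3$ by $a\mapsto h_1ah_2^{-1}$. A partition of unity $\rho_1,\dots,\rho_k$ on $Y$ and the function $a_1^{-1}a_2$ define an equivariant map
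\[
\psi\colon\widehat Y\to\cN\times S^3.
\]

We claim that $\psi^*$ is zero on $H^{rn}_{\bar A}(\cN\times S^3;M\otimes\Q)$. By the Leray--Hirsch theorem, every class in this group is the product of the generator of $H^3(S^3;\Q)$ with some $u\in H^{rn-3}_{\bar A}(\cN;M\otimes\Q)$. The generator pulls back to $\omega_2-\omega_1$, which vanishes on $Y_1$. Since the stabilizers are finite, $u$ vanishes on the $(rn-4)$-skeleton, and hence away from the barycenters of the $(rn-3)$-simplices. So it vanishes on the open set $\{\rho_1<1/k\}$. This set and $Y_1$ cover $Y$, which proves the claim.

We now construct a class contradicting it. Let $O\subset S^3$ be the finite orbit of $\mathbf j$. Since $h_1\mathbf jh_2^{-1}=h_1h_2\mathbf j$, the stabilizer of each point of $O$ is given by $h_1h_2=1$. In the group $\Pi=(\Z_{2q})^2/\langle(-1,-1)\rangle$ this stabilizer is $\Z_q$. Let $u_0$ be a generator of
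\[
H^6_\Pi(S^3,S^3\smallsetminus O;\Z_q)\cong H^3(\Z_q;\Z_q).
\]
The preimage of $O$ in $(S^3/\Z_{2q})^2$ is $\SO(3)/\Z_q$. By \eqref{eq:square}, this manifold represents twice a generator of $H_3(\Z_q;\Z)$. So the value of $u_0$ on $(S^3/\Z_{2q})^2$ is twice a unit of $\Z_q$. For $j\ge3$, let $u_j$ be a generator of $H^3(\Z_{2q};\Z_q)$ for the $j$th factor, and put
\[
\zeta=\tau\,u_0u_3\cdots u_r\in H^{rn}_{\bar A}\bigl(\cN\times(S^3,S^3\smallsetminus O);M\otimes\Z_q\bigr).
\]
By \eqref{eq:int}, $\int\psi^*\zeta\in H^{3r}(N;\Z_q)=\Z_q$ is twice a unit. It is nonzero because $q\ge3$.

By \eqref{eq:anti}, $\bar A$ acts freely on the product of $\cN$ with a small neighborhood of $O$. By excision, the group containing $\zeta$ is thus a cohomology group of a CW pair of dimension at most $rn$. Hence $\zeta$ lifts to a class $\tilde\zeta$ with coefficients in $M$. Then $\int\psi^*\tilde\zeta\in H^{3r}(N;\Z)=\Z$ is nonzero, so $\psi^*\tilde\zeta$ is nonzero rationally. This contradicts the claim.
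\end{proof}

Theorems \ref{thm:upper} and \ref{thm:lower} together give all the assertions of the main theorem for $g=0$.

\begin{remark}
The three undecided values of $\tc_3$ are due solely to the hypothesis $rc\ge2\nu$ in Lemma \ref{lem:key}. We do not know whether they are true exceptions.
\end{remark}

\section{Genus one}\label{sec:torus}

\begin{theorem}\label{thm:torus}
For every partition $\lambda$ of $n\ge1$, one has $\tc_r(F(\Sigma_1,\lambda))=r(n+1)-1$.
\end{theorem}
\begin{proof}
Regard $\Sigma_1$ as an elliptic curve acting on itself by translation. Then $F(\Sigma_1,n)$ is a principal $\Sigma_1$-bundle over the affine variety $F(\Sigma_1\smallsetminus0,n-1)$. By Lemma \ref{lem:spine}, $X=F(\Sigma_1,\lambda)$ is equivariantly homotopy equivalent to a finite $\Sigma_1$-complex of dimension at most $n+1$, with finite isotropy groups. Its nonempty fixed sets are connected by \eqref{eq:fixed}. Lemma \ref{lem:orbits} gives the upper bound.

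We prove the lower bound for any $\Sigma=\Sigma_g$ with $g\ge1$. Choose $a,b\in H^1(\Sigma;\Z)$ whose product $\omega$ generates $H^2$, and represent them by smooth maps $\alpha,\beta\colon\Sigma\to\R/\Z$. Set
\[
V_\alpha=\{z\in\Sigma^n:\alpha(z_i)-\alpha(z_1)=\epsilon_i\text{ for }2\le i\le n\},
\]
where $(\epsilon_i)$ is a regular value and $0,\epsilon_2,\dots,\epsilon_n$ are distinct. This is a closed oriented submanifold contained in $F(\Sigma,n)$. Define $V_\beta$ in the same way, and let
\[
Y=V_\alpha\times V_\beta^{\,r-1}\subset F(\Sigma,n)^r\subset\Sigma^{rn}.
\]
Write $a_p,b_p,\omega_p$ for the classes pulled back from the $p$th of the $rn$ coordinates.

Consider a loop in $Y$ lying over a good subset of $F(\Sigma,\lambda)^r$. It consists of $r$ pure braids, whose strands have the same homology classes up to order. The class $a$ takes a single value on the strands of the first braid, and $b$ takes a single value on those of the second. So each of $a$ and $b$ takes a single value on all $rn$ strands. Thus all differences $a_p-a_{p'}$ and $b_p-b_{p'}$ vanish on the preimage in $Y$ of any good open set.

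Form a tree on the $rn$ indices by joining the first index of each block of $n$ to the rest of that block, and the first index of the first block to the first indices of the other blocks. Put
\[
\Theta=\prod_{\text{edges }pp'}(a_p-a_{p'})(b_p-b_{p'}).
\]
This is the pullback, under the degree one map $(\alpha,\beta)^{rn}$, of the class dual to the diagonal torus in $(\R^2/\Z^2)^{rn}$. Hence $\Theta\omega_p$ is a generator of the top cohomology of $\Sigma^{rn}$, the same for every $p$.

Up to sign, the class dual to $Y$ is the product of $r(n-1)$ of the $2(rn-1)$ factors of $\Theta$. Let $u$ be the product of the remaining $r(n+1)-2$. Then $\langle u\omega_1,[Y]\rangle=\pm1$, so $u\ne0$ on $Y$. Therefore $Y$ cannot be covered by the preimages of $r(n+1)-2$ good open sets.
\end{proof}

\section{Higher genus}\label{sec:higher}

\begin{theorem}\label{thm:higher}
For $g\ge2$ and every partition $\lambda$ of $n\ge1$, one has $\tc_r(F(\Sigma_g,\lambda))=r(n+1)+1$.
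\end{theorem}
\begin{proof}
The manifold $X=F(\Sigma_g,\lambda)$ is aspherical, and the pure braid group of $\Sigma_g$ has cohomological dimension $n+1$; see \cite[\S5]{CF}. By the theorems of Serre and Eilenberg--Ganea, $X$ has the homotopy type of a complex of dimension $n+1$ when $n\ge2$. This is also true for $n=1$. So \eqref{eq:dim} gives the upper bound.

Keep the notation of the previous proof. Choose $c,d\in H^1(\Sigma;\Z)$ with $cd=\omega$, whose products with $a$ and $b$ are zero. The classes
\[
\bar c=\sum_{p=1}^n(c_{n+p}-c_p),\qquad \bar d=\sum_{p=1}^n(d_{n+p}-d_p)
\]
vanish on the preimage in $Y$ of any good open set, since they compare the total homology classes of the first two braids. For $p\ne p'$, the top degree class $\Theta c_pd_{p'}$ is zero, because $ca=cb=0$. Hence $\Theta\bar c\bar d=\sum_{p=1}^{2n}\Theta\omega_p$, and
\[
\langle u\,\bar c\,\bar d,[Y]\rangle=\pm2n\ne0.
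\]
This product has $r(n+1)$ factors, so at least $r(n+1)+1$ good open sets are needed.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:higher} applies without change to the quotient of $F(\Sigma_g,n)$ by any subgroup of $\Sym_n$. In genus zero and one, our upper bounds use \eqref{eq:fixed}, which can fail for general subgroups.
\end{remark}

\end{document}
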